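\documentclass[12pt]{report}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{\bf Nijenhuis tensors and prolongation of\\
pseudoholomorphic jets: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kruglikov's criterion: a pseudoholomorphic
$(k-1)$-jet of a mapping between almost complex manifolds prolongs to a
pseudoholomorphic $k$-jet exactly when it intertwines the Nijenhuis tensors
modulo terms of order $k-1$. The argument is the same for all $k$ and puts no
restriction on the dimensions or on the rank. The Cauchy--Riemann expression
is differentiated only once, and the prolongation is given by an explicit
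formula.

The formal part of the Newlander--Nirenberg theorem and an equivalence
criterion for jets of almost complex structures follow.
\end{abstract}

\tableofcontents

\chapter*{Introduction}
\addcontentsline{toc}{chapter}{Introduction}

Consider two smooth manifolds $L^{2l}$ and $M^{2m}$ with almost complex
structures $j_L$ and $j_M$, that is, with fields of tangent endomorphisms whose
square is $-\mathbf 1$. A mapping $u:L\to M$ is pseudoholomorphic (PH) if it
solves the Cauchy--Riemann equation $j_M\circ u_*=u_*\circ j_L$.

Local solutions are plentiful when $l=1$ \cite{NW}, and also when both
Nijenhuis tensors vanish, since the manifolds are then complex \cite{NN}. For
$l>1$ the equation is overdetermined, and a generic almost complex manifold has
no proper PH-submanifolds of complex dimension greater than one \cite{K4}. One
is therefore led to ask when a solution of finite order at a point can be
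continued to the next order.

The answer is the main theorem of Kruglikov's paper \cite[Theorem~3]{K1}, whose
lowest case is \cite[Theorem~1]{K1}: at every order, the only obstruction is the
failure of $u$ to intertwine the Nijenhuis tensors. His proof has two parts.
The first describes the image of the prolonged symbol, by splitting a
$k$-linear map into components linear or antilinear in each argument and
symmetrizing them. The second substitutes the $(k-1)$-st derivative of the
equation into this description and recognizes the Nijenhuis tensors in the
result. That calculation is given for $k=2$, abridged for $k=3$, and left out
for larger $k$. First order analogues along PH-submanifolds are proved in
\cite{K2,K3}, and Pali \cite{P} constructs coordinates adapted to any given
order for a single structure. We know of no other proof of the criterion for
all orders and all mappings.

Here we replace the second part by one identity for the exterior derivative,
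used once on $L$ and once on $M$, and the first part by the Poincar\'e lemma for
polynomials. Both tools are classical. The identity says that the
$(2,0)+(0,2)$ part of $dd^cf$ is given by the Nijenhuis tensor; Caniato
\cite[Lemma~6.1]{C}, for instance, applies it to weakly PH-mappings into a
complex manifold. Lemma~1 below, which we deduce from it, has a counterpart in
unitary frames among the commutation formulas of Peng and Xu
\cite[\S2.2]{PX}. Lemma~2 is the polynomial case of the
Dolbeault--Grothendieck lemma \cite{D}. The idea of improving an approximate
solution by applying a $\db$-homotopy operator to its error is familiar from
Webster's proof \cite{W} of the Newlander--Nirenberg theorem. Our contribution
is the derivation of the full criterion from these tools, which we also prove.

Chapter~1 contains the criterion and its proof, an example, and a comparison
with the original argument. In chapter~2 we draw the consequences for 2-jets,
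for formal mappings and for the equivalence of structures. The parts of
\cite{K1} on higher Nijenhuis tensors and on structures of general position are
not discussed.

\chapter{Nijenhuis tensors as the obstruction on every jet level}

All mappings and tensors are smooth germs, and $u:(L,x)\to(M,y)$ means that
$u(x)=y$. We write $T\in\mu^r=\mu^r_x$ if all derivatives of order $<r$ of the
components of $T$ vanish at $x$. Differentiation sends $\mu^r$ to $\mu^{r-1}$,
and $\mu^r\mu^s\subset\mu^{r+s}$.

The Nijenhuis tensor of an almost complex structure $j$ is
$$
N_j(\xi,\eta)=[j\xi,j\eta]-j[j\xi,\eta]-j[\xi,j\eta]-[\xi,\eta].
$$
To an arbitrary mapping $u$ we attach two tensors on $L$ with values in $u^*TM$:
$$
E_u=j_M\circ u_*-u_*\circ j_L,\qquad
D_u=N_{j_M}\circ u_*^{\wedge2}-u_*\circ N_{j_L}.
$$
The $r$-jet of $u$ at $x$ is called pseudoholomorphic if $E_u\in\mu^r$.

\begin{theorem}[Kruglikov]
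Let $k\ge2$, and let $u:(L,x)\to(M,y)$ satisfy $E_u\in\mu^{k-1}$. A mapping
$\tilde u:(L,x)\to(M,y)$ with
$$
E_{\tilde u}\in\mu^k,\qquad \tilde u_*-u_*\in\mu^{k-1}
$$
exists if and only if $D_u\in\mu^{k-1}$.
\end{theorem}

The second condition on $\tilde u$ is read in charts and says that $\tilde u$
and $u$ have the same $(k-1)$-jet. In particular $d\tilde u_x=du_x$, so a
nonzero, injective or surjective differential remains so. The ``if'' part is
Theorem~3 of \cite{K1}.

\medskip
\noindent{\it Notations.} Choose smooth charts $z$ on $L$ and $w$ on $M$, with
values in $\C^l$ and $\C^m$ and centred at $x$ and $y$. After a real linear
change of each chart, both structures coincide at the origin with the standard
structure $j_0$, multiplication by $i$. Then $u$, $E_u$ and $D_u$ become a
function, a 1-form and a 2-form with values in $\C^m$. The letter $d$ denotes
the exterior derivative. The operators $\partial$, $\db$ and the types of forms
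refer to $j_0$. For a 2-form $\omega$ and a structure $j$ we put
$$
\omega^{j}(\xi,\eta)=\omega(j\xi,\eta)+\omega(\xi,j\eta).
$$
Thus $\omega^{j_0}=0$ if $\omega$ has type $(1,1)$, and
$\omega^{j_0}=-2i\omega$ if it has type $(0,2)$.

\begin{proof}[Proof of theorem 1]
We first relate the two tensors.

\begin{lemma}
If $E_u\in\mu^r$, then $D_u\equiv(dE_u)^{j_L}\pmod{\mu^r}$.
\end{lemma}

\begin{proof}[Proof of lemma 1]
Let $f$ be a vector-valued function on a manifold with an almost complex
structure $j$, and let $\alpha=df\circ j$. The formula
$d\alpha(\xi,\eta)=\xi\alpha(\eta)-\eta\alpha(\xi)-\alpha([\xi,\eta])$ gives
\begin{align*}
d\alpha(j\xi,\eta)&=(j\xi)(j\eta)f+\eta\xi f-(j[j\xi,\eta])f,\\
d\alpha(\xi,j\eta)&=-\xi\eta f-(j\eta)(j\xi)f-(j[\xi,j\eta])f.
\end{align*}
The sum of these two lines is
\begin{equation}\label{ddc}
\bigl(d(df\circ j)\bigr)^{j}=df\circ N_j .
\end{equation}
Put $\theta=dw\circ j_M$, so that $E_u=u^*\theta-du\circ j_L$. By \eqref{ddc}
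for the function $u$ on $L$,
$$
(dE_u)^{j_L}=(u^*d\theta)^{j_L}-u_*\circ N_{j_L}.
$$
By the hypothesis $u_*j_L\equiv j_Mu_*$, and then by \eqref{ddc} for the
function $w$ on $M$, we have modulo $\mu^r$
$$
(u^*d\theta)^{j_L}(\xi,\eta)\equiv
d\theta(j_Mu_*\xi,u_*\eta)+d\theta(u_*\xi,j_Mu_*\eta)
=N_{j_M}(u_*\xi,u_*\eta).
$$
The last two formulas prove the lemma.
\end{proof}

Let $P$ be the term of degree $k-1$ in the Taylor expansion of $E_u$. It is a
1-form whose coefficients are homogeneous polynomials of degree $k-1$ in
$z,\bar z$, and $E_u\equiv P\pmod{\mu^k}$. Since both structures square to
$-\mathbf 1$, we have $E_u\circ j_L=-j_M\circ E_u$. In degree $k-1$ this reads
$P\circ j_0=-iP$, so $P$ has type $(0,1)$:
$$
P=\sum_{a=1}^l P_a(z,\bar z)\,d\bar z_a .
$$
We express both sides of the theorem in terms of $P$.

\smallskip
$1^\circ$. {\it The condition $D_u\in\mu^{k-1}$ holds if and only if
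$\db P=0$.} We have $dE_u-dP\in\mu^{k-1}$, $dP\in\mu^{k-2}$ and
$j_L-j_0\in\mu^1$. So lemma~1 gives
$$
D_u\equiv(dP)^{j_0}=(\partial P+\db P)^{j_0}=-2i\,\db P\pmod{\mu^{k-1}}.
$$
The coefficients of $\db P$ are homogeneous of degree $k-2$, so they lie in
$\mu^{k-1}$ only if they are zero.

\smallskip
$2^\circ$. {\it The mapping $\tilde u$ exists if and only if $P=\db h$ for a
$\C^m$-valued homogeneous polynomial $h(z,\bar z)$ of degree $k$.} The mappings
with the same $(k-1)$-jet as $u$ are $\tilde u=u+v$ with $v\in\mu^k$. For them
$$
E_{\tilde u}-E_u=\bigl(j_M(\tilde u)-j_M(u)\bigr)\circ du
+j_M(\tilde u)\circ dv-dv\circ j_L .
$$
The first term on the right lies in $\mu^k$. As $dv\in\mu^{k-1}$, in the other
two terms we may replace both structures by $j_0$, with an error in $\mu^k$.
Therefore
\begin{equation}\label{change}
E_{\tilde u}\equiv P+i\,dv-dv\circ j_0=P+2i\,\db v\pmod{\mu^k}.
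\end{equation}
Write the Taylor term of degree $k$ of $v$ as $\frac i2h$. Then
\eqref{change} says that $E_{\tilde u}\in\mu^k$ exactly when $P=\db h$.

\smallskip
It remains to see that the two conditions on $P$ agree.

\begin{lemma}
The form $P$ equals $\db h$ for a homogeneous polynomial $h$ of degree $k$ if
and only if $\db P=0$.
\end{lemma}

\begin{proof}[Proof of lemma 2]
Necessity follows from $\db^2=0$. Conversely, suppose that
$\partial P_a/\partial\bar z_b=\partial P_b/\partial\bar z_a$ for all $a,b$.
Treating $z$ and $\bar z$ as independent variables of the polynomials, put
\begin{equation}\label{h}
h=\sum_{a=1}^l\bar z_a\int_0^1P_a(z,t\bar z)\,dt .
\end{equation}
This is a homogeneous polynomial of degree $k$, and
\begin{align*}
\frac{\partial h}{\partial\bar z_b}
&=\int_0^1\Bigl(P_b(z,t\bar z)
 +t\sum_a\bar z_a\frac{\partial P_b}{\partial\bar z_a}(z,t\bar z)\Bigr)dt\\
&=\int_0^1\frac d{dt}\bigl(tP_b(z,t\bar z)\bigr)\,dt=P_b .\qedhere
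\end{align*}
\end{proof}

Statements $1^\circ$, $2^\circ$ and lemma~2 prove the theorem. When
$D_u\in\mu^{k-1}$, one can take $\tilde u=u+\frac i2h$ with $h$ from \eqref{h}.
\end{proof}

\begin{example}
Let $g(z,\bar z)$ be a homogeneous polynomial of degree $k-1$ on $\C^2$. The
formula $j(\xi_1,\xi_2)=(i\xi_1+g\bar\xi_2,\,i\xi_2)$ defines an almost complex
structure. For the identity mapping $(\C^2,j_0)\to(\C^2,j)$ we have
$P=(g\,d\bar z_2,0)$, so its $(k-1)$-jet prolongs exactly when
$\partial g/\partial\bar z_1=0$. The choice $g=\bar z_1^{\,k-1}$ shows that the
obstruction occurs on every level. For $g=\bar z_2^{\,k-1}$ formula \eqref{h}
gives $\tilde u=(z_1+\frac i{2k}\bar z_2^{\,k},\,z_2)$, which is an exact
solution.
\end{example}

\begin{remark}
By \eqref{change}, the PH-prolongations of a given $(k-1)$-jet, if there are
any, form an affine space over the holomorphic homogeneous polynomial mappings
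$\C^l\to\C^m$ of degree $k$.
\end{remark}

\begin{remark}
The form $P$ plays the role of the tensor $P_k$ in \cite{K1}. The conditions
$(i_k)$ and $(ii_k)$ imposed there say that $P$ has type $(0,1)$ and is
$\db$-closed. The symmetry $(iii_k)$ is automatic for polynomials, and
\eqref{h} replaces the symmetrization. The main saving is in $1^\circ$. In
\cite{K1} the tensor $P_k$ is first expanded in all the lower derivatives of $u$,
$j_L$ and $j_M$, and $(ii_k)$ is then tested on this expansion, whose length
grows with $k$. Lemma~1 performs the test before any Taylor expansion is made,
so these derivatives never appear.
\end{remark}

\chapter{Formal pseudoholomorphic mappings and equivalence of structures}

We call a linear map $\Phi:T_xL\to T_yM$ complex if
$j_M\circ\Phi=\Phi\circ j_L$. In the charts of chapter~1 it defines a mapping
$u_1(z)=\Phi z$ with $E_{u_1}\in\mu^1$. Theorem~1 for $u_1$ and $k=2$ gives
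Theorem~1 of \cite{K1}:

\begin{corollary}
A complex map $\Phi$ is the differential of a PH 2-jet if and only if
$N_{j_M}\circ\Phi^{\wedge2}=\Phi\circ N_{j_L}$, the tensors being taken at $y$
and $x$.\qed
\end{corollary}

Iteration gives the corollary to Theorem~3 of \cite{K1}.

\begin{corollary}
Suppose that $N_{j_L}\in\mu_x^k$ and $N_{j_M}\in\mu_y^k$, where
$1\le k\le\infty$. Then every complex map $\Phi$ is the differential at $x$ of
a mapping $u:(L,x)\to(M,y)$ with $E_u\in\mu^{k+1}$.
\end{corollary}

\begin{proof}
Under the hypothesis, $D_u\in\mu^k$ for every $u:(L,x)\to(M,y)$. Starting from
$u_1$, theorem~1 therefore gives mappings $u_r=u_{r-1}+v_r$ for all finite
$r$ with $2\le r\le k+1$, where $v_r$ is a homogeneous polynomial of degree $r$
and $E_{u_r}\in\mu^r$. If $k$ is finite, take $u=u_{k+1}$.

Let $k=\infty$. By Borel's theorem every formal power series is the Taylor
series of a smooth function, so there is a mapping $u$ with Taylor series
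$u_1+v_2+v_3+\cdots$. For each $r$ we have $u-u_r\in\mu^{r+1}$, and hence
$E_u\equiv E_{u_r}\equiv0\pmod{\mu^r}$.
\end{proof}

\begin{remark}
Take $M=(\C^l,j_0)$, $k=\infty$ and $\Phi$ invertible. We obtain the formal
part of the Newlander--Nirenberg theorem: if $N_{j_L}$ vanishes to infinite
order at $x$, then in suitable coordinates so does $j_L-j_0$.
\end{remark}

The last consequence is the inductive step behind the formal normal forms of
\cite[\S3.2]{K1}.

\begin{corollary}
Let $j_1$ and $j_2$ be almost complex structures near $x\in L$ with
$j_2-j_1\in\mu^k$, where $1\le k<\infty$. A local diffeomorphism $\varphi$
having the $k$-jet of the identity at $x$ and satisfying
$\varphi^*j_2-j_1\in\mu^{k+1}$ exists if and only if
$N_{j_2}-N_{j_1}\in\mu^k$.
\end{corollary}

\begin{proof}
For the identity mapping $u:(L,j_1)\to(L,j_2)$ we have $E_u=j_2-j_1$ and
$D_u=N_{j_2}-N_{j_1}$. Any $\varphi$ with the same $k$-jet is a local
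diffeomorphism, and $\varphi^*j_2-j_1=\varphi_*^{-1}\circ E_\varphi$. Now apply
theorem~1 with $k+1$ in place of $k$.
\end{proof}

\end{document}
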